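\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\M}{\mathsf M}

\title[Functions with boundedly many monotone pieces]{The order theory of real functions with boundedly many monotone pieces is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider first-order sentences about the ordered real line with one unary function, and ask which of them hold for every function in a given family. Friedman and Seress introduced this decision problem in 1989. For continuous functions they proved decidability at the lowest quantifier levels and undecidability at level $\Sigma_4$, leaving the levels in between.

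We settle all the remaining levels. The valid $\Pi_2$ sentences are not recursively enumerable. Nor are the valid $\Sigma_2$ sentences, even if arguments are never compared with values. Both statements hold for every family of continuous functions that contains the polynomials.

On the other hand, for each $k$, the whole first-order theory of the functions with at most $k$ pieces, each constant or continuous and strictly monotone, is decidable, uniformly in $k$. This covers unimodal and multimodal maps, Lorenz maps and generalised interval exchanges.
\end{abstract}

\maketitle

\section{Introduction}

Alfred Tarski's decision method for the real field \cite{Tar51} will tell us whether an elementary statement holds for all polynomials of a given degree. The theorems of a first course in analysis are of another kind, since they concern an arbitrary continuous function. Many of them, however, need no arithmetic, and can be stated using only the order of the line and the function itself.

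Friedman and Seress \cite{FS89} studied the decision problem for such statements. Call a sentence in the language $\{<,f\}$ \emph{valid} if it holds for every continuous $f:\R\to\R$, and \emph{separated} if it only compares arguments with arguments and values with values. A form of the intermediate value theorem,
\[\forall xyz\,\exists u\,\bigl(x<y\wedge f(x)<f(z)<f(y)\ \to\ x<u<y\wedge f(u)=f(z)\bigr),\]
is a valid separated $\Pi_2$ sentence. Each instance of Sharkovskii's theorem, such as
\[\forall x\,\exists y\,\bigl(f^3(x)=x\neq f(x)\ \to\ f^5(y)=y\neq f(y)\bigr),\]
is a valid $\Pi_2$ sentence which is not separated. Friedman and Seress proved that validity is decidable for $\Sigma_1$ sentences, for $\Pi_1$ sentences and for separated $\Pi_2$ sentences, and that it is undecidable at level $\Sigma_4$. In a sequel \cite{FS90} they obtained decision procedures for certain families of monotone functions. Cantone, Omodeo and Spart\`a survey this work in \cite{COS12}. Later decision procedures for real functions, such as those of \cite{CCG06,Rat23}, admit arithmetic and notions such as convexity or derivatives, but severely restrict quantification over points. As far as we know, the levels left over in \cite{FS89} have remained unclassified.

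In this paper we classify them, and we show that the obstacle to decidability is an unbounded number of oscillations. Validity is undecidable, indeed not recursively enumerable, for $\Pi_2$ sentences and for separated $\Sigma_2$ sentences (theorem~\ref{thm:undec}). So the decidable levels found by Friedman and Seress are the only ones. But if we bound the number of pieces on which $f$ is constant, or continuous and strictly monotone, then the entire theory is decidable (theorem~\ref{thm:dec}). Here $f$ may be iterated, arguments may be compared with values, and $f$ may jump between pieces. We claim no novelty for functions that are monotone on the whole line. The point is to allow $f$ to fold the line or rearrange its pieces, and already with two pieces this admits periodic points of every period and uncountably many kneading sequences \cite{MT88}.

In outline, the decision procedure goes as follows. We colour each point by the order pattern of its first few iterates, and eliminate quantifiers down to statements about this coloured line. The step resembles Simon's quantifier elimination for coloured orders with monotone relations \cite{Sim11}, but we must keep control of which colours appear. What makes this possible is that an interval joining two points of an orbit either contains one of finitely many landmarks or has only one colour. Next we show that the coloured line is assembled from a finite amount of data and the signs of $h(x)-x$, where $h$ ranges over boundedly many increasing return maps of $f$. These return maps can be altered independently of one another. The finite data are realised by a piecewise linear map, as is usual in combinatorial dynamics \cite{ALM00}, and the signs are handled by the composition method for linear orders \cite{LL66,She75}.

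Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:colours} eliminates quantifiers, section~\ref{sec:corridors} isolates the return maps and section~\ref{sec:dec} gives the decision procedure. Section~\ref{sec:undec}, which can be read directly after section~\ref{sec:formulas}, proves the undecidability results and closes with some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formulas and families}\label{sec:formulas}
We use first-order logic with equality, the relation $<$ and a unary function symbol $f$. For a family $\mathcal F$ of functions from $\R$ to $\R$, let $\Th(\mathcal F)$ be the set of sentences true in $(\R,<,f)$ for every $f\in\mathcal F$. A prenex sentence is $\Sigma_n$ (respectively $\Pi_n$) if its prefix consists of $n$ alternating, possibly empty, blocks of quantifiers, the first existential (respectively universal). A formula is \emph{separated} if each of its atomic subformulas is $x<y$, $x=y$, $f(x)<f(y)$ or $f(x)=f(y)$, for some variables $x,y$.

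We write $\mathcal C$ for the continuous functions and $\mathcal P$ for the polynomials. A function belongs to $\mathcal M_k$ if we can delete $k-1$ points from $\R$ so that, on each of the $k$ remaining open intervals, the function is either constant, or continuous and strictly monotone.

\subsection{Coloured orders}
A \emph{coloured order} is a linear order partitioned by finitely many unary predicates. Its \emph{$\rho$-type} is the set of sentences of quantifier rank at most $\rho$ that it satisfies. For a given set of colours, each $\rho$-type is specified by one sentence from a computable finite list. We use two known facts. The first is the finite case of the composition method, see \cite{LL66,She75}, and the second is proved by Burgess and Gurevich \cite{BG85}.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item The $\rho$-type of a finite ordered sum can be computed from the $\rho$-types of its summands, and likewise for reversal and for renaming or merging colours. The truth value of a formula $\theta(u_1,\dots,u_r)$ of rank at most $\rho$ can be computed from the order relations and colours of the points $u_j$ and the $\rho$-types of the open intervals into which they cut the order.
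\item It is decidable whether a first-order sentence holds in some expansion of $(\R,<)$ by unary predicates.
\end{enumerate}
\end{lemma}

The \emph{sign word} of a function $h$ on an interval $J$ is $J$ with each point $x$ coloured $+$, $0$ or $-$, according to the sign of $h(x)-x$.

\begin{lemma}\label{lem:sign}
Given $\rho$ and rationals $u<v$ and $u'<v'$, we can compute the set of $\rho$-types of the sign words on $(u,v)$ of the increasing homeomorphisms from $[u,v]$ onto $[u',v']$.
\end{lemma}
\begin{proof}
If $v\le u'$ all signs are $+$, and if $v'\le u$ all signs are $-$. So suppose $\max(u,u')<\min(v,v')$. Every such sign word has the following first-order properties. The sets $X^+,X^-$ of points coloured $+,-$ are open; if $u'\ne u$ then a non-empty initial segment has the sign of $u'-u$; and if $v'\neq v$ then a non-empty final segment has the sign of $v'-v$. By lemma~\ref{lem:comp}(2) it suffices to show that every colouring of $(0,1)$ with these properties is isomorphic to such a sign word.

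Given the colouring, let
\[h(x)=x+\tfrac13\bigl(\operatorname{dist}(x,\R\setminus X^+)-\operatorname{dist}(x,\R\setminus X^-)\bigr).\]
This is an increasing homeomorphism of $[0,1]$ with the given sign word. Let $a=0$ if $u'=u$, and otherwise take $a>0$ close to $0$. Let $b=1$ if $v'=v$, and otherwise take $b<1$ close to $1$. Then the colourings of $(a,b)$ and $(0,1)$ are isomorphic, and $(a,b,h(a),h(b))$ is ordered in the same way as $(u,v,u',v')$. Conjugate $h|_{[a,b]}$ by an increasing homeomorphism of $\R$ taking the first quadruple to the second.
\end{proof}

\subsection{Interval maps}
\begin{definition}
A \emph{$k$-map} $f$ consists of points $0=c_0<\dots<c_k=1$ and, on each \emph{lap} $I_i=[c_{i-1},c_i]$, a continuous strictly monotone \emph{branch} $f_i:I_i\to[0,1]$. We put $f(x)=f_i(x)$ for the least $i$ with $x\in I_i$, and regard the $k$-map as the structure $([0,1],<,f,c_0,\dots,c_k)$.
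\end{definition}

\begin{lemma}\label{lem:kmap}
From $k$ and a sentence $\phi$ we can compute a sentence which holds in some $k$-map if and only if $\phi$ holds for some member of $\mathcal M_k$.
\end{lemma}
\begin{proof}
Identify $\R$ with $(0,1)$. Given a $k$-map, replace it by constants on the interiors of some laps, assign arbitrary values at $c_1,\dots,c_{k-1}$, and restrict to $(0,1)$. If the result takes its values in $(0,1)$ then it belongs to $\mathcal M_k$. Every member of $\mathcal M_k$ arises like this, since a bounded, continuous, strictly monotone function on an open interval extends to the endpoints. The required sentence is a disjunction over the choices of laps, with the new values existentially quantified. It says that the result maps $(0,1)$ into itself and satisfies $\phi$.
\end{proof}

We extend each branch to $[0,1]$ by letting $f_i(x)$ be its value at the point of $I_i$ nearest to $x$. Similarly, $g_i(x)$ is the point of $I_i$ that $f_i$ sends to the point of $f_i(I_i)$ nearest to $x$.

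For a word $w=w_0\dots w_{p-1}$ over $\{1,\dots,k\}$, with $p\geq 1$, let $f_w=f_{w_{p-1}}\circ\dots\circ f_{w_0}$. Let $V_w$ be the set of $x$ such that $f^j(x)$ is interior to $I_{w_j}$ for all $j<p$. Observe that
\begin{equation}\label{eq:pull}
\begin{gathered}
\text{$x$ is interior to $I_i$ and $f(x)$ is strictly between $u$ and $v$}\\
\iff\text{$x$ is strictly between $g_i(u)$ and $g_i(v)$.}
\end{gathered}
\end{equation}
Hence $V_w$ is an open interval, possibly empty, on which $f^p=f_w$ is continuous and strictly monotone. If $f^p$ is decreasing on $V_w$ and has a fixed point there, we call that point a \emph{flip point of order $p$}. It is the only one in $V_w$, and we denote it by $d_w$. Otherwise we let $d_w=0$. The orbit of a flip point consists of flip points of the same order.

Until the end of section~\ref{sec:dec}, a \emph{term} is built from a variable or one of the constants $c_i,d_w$ by applying the symbols $f_i,g_i$. Its \emph{length} is the number of applications. Note that $f^j(x)$ is obtained from $x$ by $j$ applications of the $f_i$, and $x$ is obtained from $f^j(x)$ by $j$ applications of the $g_i$.

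\section{Colours}\label{sec:colours}

Fix $k$ and the direction, increasing or decreasing, of each branch. In this section `equivalent' means equivalent in all $k$-maps with these directions. Whenever we say that some data determine others, the dependence is computable and is the same for all these $k$-maps.

\begin{definition}
The \emph{$n$-colour} of $x$ is the list of all relations $<$ and $=$ that hold among $x,f(x),\dots,f^n(x),c_0,\dots,c_k$. An \emph{$n$-formula} is a formula in the language with just $<$ and a predicate for each $n$-colour. A \emph{reduced} formula has the form $\theta(t_1,\dots,t_r)$, where $\theta$ is an $n$-formula for some $n$ and the $t_j$ are terms substituted for its free variables.

Fix a variable $y$. The reduced formula is \emph{simple} if every $t_j$ that contains $y$ is $y$ itself. A quantity with finitely many possible values is \emph{simple} if, for each value, we can compute a simple formula equivalent to the statement that it takes that value.
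\end{definition}

An $n$-formula can be rewritten as an $n'$-formula for any $n'\geq n$. So the reduced formulas and the simple formulas are both closed under Boolean operations, and a quantity determined by simple quantities is simple. If $\psi$ is simple then $\exists y\,\psi$ is reduced.

For a given rank $\rho$, let $\tp_n(u,v)$ record the order relation between $u$ and $v$, their $n$-colours, and the $\rho$-type of the $n$-coloured open interval between them. Each value of $\tp_n(u,v)$ is defined by an $n$-formula. By lemma~\ref{lem:comp}, an $n$-formula $\theta(u_1,\dots,u_r)$ of rank at most $\rho$ is determined by the $\tp_n(u,v)$ for $u,v\in\{u_1,\dots,u_r,c_0,c_k\}$. Also, if $e$ is in the closed interval between $u$ and $v$, then $\tp_n(u,e)$ and $\tp_n(e,v)$ determine $\tp_n(u,v)$.

\begin{lemma}\label{lem:colour}
If $x$ is interior to $I_i$, its $(n+1)$-colour determines the $n$-colour of $f_i(x)$. If $x$ is interior to $f_i(I_i)$, its $n$-colour determines the $n$-colour of $g_i(x)$.
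\end{lemma}
\begin{proof}
The first part is immediate. For the second, $x'=g_i(x)$ is interior to $I_i$ and $f(x')=x$. So we need only compare $x'$ with $f^{b-1}(x)$, for $1\le b\le n$. If $f^{b-1}(x)$ is not interior to $I_i$, its position among $c_0,\dots,c_k$ settles the comparison. Otherwise apply $f_i$ to both points and compare $x$ with $f^b(x)$.
\end{proof}

\begin{lemma}\label{lem:one}
If $\theta(x,\bar z)$ is an $n$-formula, $t(y)$ is a term and $y$ is not among $\bar z$, then $\theta(t(y),\bar z)$ is equivalent to a simple formula, which we can compute.
\end{lemma}
\begin{proof}
Simple formulas stay simple when terms without $y$ are substituted for variables other than $y$. So, by induction on the length of $t$, we may suppose that $t(y)=h(y)$, where $h$ is one of $f_i,g_i$. Let $h'$ be the other one. It suffices to show that $\tp_n(h(y),z)$ is simple.

Let $A=I_i$ if $h=f_i$, and $A=f_i(I_i)$ if $h=g_i$. The endpoints of $A$ are values of closed terms, so the position of $y$ relative to them is simple. If $y$ is not interior to $A$ then $h(y)$ is the image of the nearer endpoint, and $y$ disappears.

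Suppose $y$ is interior to $A$, and let $z'=h'(z)\in A$. Then $h(z')$ is the point of $h(A)$ nearest to $z$, so it lies in the closed interval between $h(y)$ and $z$. Thus $\tp_n(h(y),z)$ is determined by $\tp_n(h(y),h(z'))$ and $\tp_n(h(z'),z)$. The latter does not involve $y$. Now $h$ is a monotone bijection from the open interval between $y$ and $z'$ onto the open interval between $h(y)$ and $h(z')$. So, by lemma~\ref{lem:colour}, the former is determined by $\tp_{n+1}(y,z')$ and the $n$-colour of $h(z')$, both of which are simple.
\end{proof}

\begin{lemma}\label{lem:two}
For any terms $s(y),t(y)$, the quantity $\tp_n(s(y),t(y))$ is simple.
\end{lemma}
\begin{proof}
Let $\ell\ge1$ bound the lengths of $s$ and $t$, and let $N=\ell(2n+3)$. Let $E$ be the set of values of the finitely many closed terms of length at most $N$ whose constant is some $c_i$, or some $d_w$ with $|w|\le N$. Put $u=s(y)$ and $v=t(y)$, and let $J$ be the closed interval between them. By lemma~\ref{lem:one}, $\tp_n(u,e)$ and $\tp_n(e,v)$ are simple for each of these closed terms $e$. They determine whether $J$ meets $E$, and if it does they determine $\tp_n(u,v)$. So assume $J\cap E=\emptyset$.

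For $j\le N$, the set $f^j(J)$ contains no $c_i$ and no flip point of order at most $N$. By induction on $j\le N$, it is an interval in the interior of a lap, and $f^j$ is continuous and strictly monotone on $J$.

In the evaluation of $s(y)$, each $f_i$ is applied to an interior point of $I_i$ and each $g_i$ to an interior point of $f_i(I_i)$, for otherwise $u\in E$. It follows by induction on the term that $f^a(u)=f^b(y)$, where $a$ and $b$ count the symbols $g_i$ and the symbols $f_i$ in $s$, respectively. The same applies to $t$. So there are $\alpha,\beta\le2\ell$, depending only on the terms, with
\[f^\ell(u)=f^\alpha(y),\qquad f^\ell(v)=f^\beta(y).\]
The $\ell$-colour of $u$ determines the direction of $f^\ell$ on $J$. Together with the $2\ell$-colour of $y$ it therefore determines the order relation between $u$ and $v$. Colours of $u$ are simple by lemma~\ref{lem:one}, so the next claim completes the proof.

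\begin{claim}
All points of $J$ have the same $n$-colour.
\end{claim}
We may assume $u\neq v$. Then $p=|\alpha-\beta|$ satisfies $1\le p\le2\ell$. Let $h=f^p$. The interval $J_0=f^\ell(J)$ has distinct endpoints $z$ and $h(z)$, for some $z$. For $r\le n$, the interval $J_r=h^r(J_0)$ has endpoints $h^r(z)$ and $h^{r+1}(z)$. Since $\ell+(n+1)p\le N$, each $J_r$ lies in some $V_w$ with $|w|=p$. Consecutive intervals $J_r$ meet, so they all lie in the same $V_w$.

If $h$ were decreasing on $V_w$, then $h(x)-x$ would have opposite signs at $z$ and $h(z)$, and $J_0$ would contain a flip point of order $p$. So $h$ is increasing on $V_w$. Suppose $z<h(z)$, the other case being symmetric. For $x\in J_0$ we have $x\le h(z)\le h(x)$, and the two inequalities cannot both be equalities. Hence $x<h(x)<\dots<h^n(x)$.

Thus the orbit of each $x\in J$ has more than $n$ points, so $x,f(x),\dots,f^n(x)$ are distinct. None of them is a $c_i$, and they depend continuously on $x\in J$. Their order relations with each other and with the $c_i$ are therefore constant on $J$.
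\end{proof}

\begin{lemma}\label{lem:qe}
From any formula in $<,f,c_0,\dots,c_k$ we can compute an equivalent reduced formula with no additional free variables.
\end{lemma}
\begin{proof}
We may assume that $f$ occurs only in atomic formulas $f(x)=z$. These become reduced when we distinguish cases according to the lap containing $x$. By induction, it remains to treat $\exists y\,\theta(t_1,\dots,t_r)$, where $\theta$ is an $n$-formula. The truth value of $\theta(t_1,\dots,t_r)$ is determined by the quantities $\tp_n(s,t)$ for $s,t\in\{t_1,\dots,t_r,c_0,c_k\}$. Each is simple: trivially if neither term contains $y$, by lemma~\ref{lem:one} if one does, and by lemma~\ref{lem:two} if both do. So $\theta(t_1,\dots,t_r)$ is equivalent to a simple formula $\psi$, and $\exists y\,\psi$ is reduced.
\end{proof}

\section{Corridors}\label{sec:corridors}

We must now find out which coloured lines come from $k$-maps. Fix $n\ge1$, $m\ge5n$ and a $k$-map $f$. In this section closed terms use only the constants $c_i$ and those $d_w$ with $|w|\le n$. Let $D_r$ be the set of values of the closed terms of length at most $r$, and put
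\[D=D_m,\qquad Q=D_{m+2n}.\]
A \emph{gap} of one of these finite sets is a component of its complement in $[0,1]$. The gaps of $D_0$ are called \emph{cells}, and we order them from left to right. A cell lies in the interior of a lap and contains no flip point of order at most $n$.

For a word $e=e_0\dots e_{r-1}$ of cells, the \emph{cylinder} $[e]$ is the set of $x$ with $f^j(x)\in e_j$ for all $j<r$. We write $f_e$ for the composite of the corresponding branches, so $f^r=f_e$ on $[e]$. By \eqref{eq:pull} and induction, a non-empty cylinder of length $r$ is an open interval with endpoints in $D_{r-1}$, and $f_e$ is continuous and strictly monotone on its closure. If $f^j(x)\in D_0$ then $x\in D_j$. Hence each gap of $D$ lies in a single cylinder of length $5n$.

A word is \emph{primitive} if it is not a power of a shorter word. A \emph{Lyndon word} is a primitive word which is lexicographically least among its rotations. The rotations of a primitive word are all different and all primitive. We use the theorem of Fine and Wilf \cite{FW65}, that a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

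\begin{definition}
Let $w$ be a Lyndon word of cells with $|w|\le n$, and let $U_w$ be the cylinder of the first $3n$ letters of $www\dots$. If $U_w$ is non-empty we call it a \emph{corridor}. A \emph{corridor gap} is a gap $G$ of $Q$ that lies in a corridor $U_w$. Its \emph{return map} is the restriction of $f_w$ to $\overline G$, and its \emph{sign word} is the sign word of the return map on $G$.
\end{definition}

\begin{lemma}\label{lem:corr}
Let $U_w$ be a corridor and let $p=|w|$.
\begin{enumerate}
\item If $0\le j<p$ and $f^j(U_w)$ meets a corridor $U_{w'}$, then $j=0$ and $w=w'$.
\item $f^p$ is increasing on $[w]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the first $2n$ cells visited by a point of the intersection. This word has periods $p$ and $|w'|$, so it has period $\gcd(p,|w'|)$. It begins both with the $j$th rotation of $w$ and with $w'$. These two words are primitive, so they have the same length and are equal. Since $w$ and $w'$ are Lyndon words, $j=0$ and $w=w'$.

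(2) Take $z\in U_w$. Both $z$ and $f^p(z)$ lie in $[w]$. If $f^p$ were decreasing on $[w]$, it would have a fixed point in the closed interval between them. That would be a flip point of order $p\le n$ inside a cell.
\end{proof}

Let $Q^+$ consist of $Q$ and all points $f_e(q)$, where $U_w$ is a corridor, $q\in Q\cap\overline{U_w}$, and $e$ is a non-empty proper prefix of $w$. By lemma~\ref{lem:corr}(1), and because corridors are open, these additional points lie in no corridor. A point is in the closure of at most two corridors, so $|Q^+|\le2n|Q|$.

\begin{definition}
A \emph{variant} of $f$ is a $k$-map $f'$, with the same laps, such that $f'_i$ agrees with $f_i$ on $Q^+\cap I_i$ for each $i$.
\end{definition}

\begin{lemma}\label{lem:variant}
A variant $f'$ of $f$ has the same directions as $f$, the same values for closed terms of length at most $m+2n$, the same cylinders of length at most $5n$, the same corridors and the same set $Q^+$. If $q\in Q\cap\overline{U_w}$ then $f'_w(q)=f_w(q)$. In particular, $f$ is a variant of $f'$.
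\end{lemma}
\begin{proof}
The branches $f_i,f'_i$ agree at the endpoints of $I_i$. So they have the same direction and range, and their extensions agree on all of $Q^+$. If $g_i(x)\in Q$ then $f'_i(g_i(x))=f_i(g_i(x))$, whence $g'_i(x)=g_i(x)$. By induction, a closed term of length at most $m+2n$ keeps its value provided that its constant does.

The constants $c_i$ keep their values. Consider $d_w$, where $w$ is a word over $\{1,\dots,k\}$ of length at most $n$. By \eqref{eq:pull}, $V_w$ is the interval $(u,v)$, where $u\le v$ and the points $u,v,f_w(u),f_w(v)$ are given by terms of length at most $2n$ in the $c_i$. There is a flip point of order $|w|$ in $V_w$ exactly when $u<v$, $f_w(u)>f_w(v)$, $f_w(u)>u$ and $f_w(v)<v$. This holds for both of $f,f'$ or for neither. If it holds, the orbit of $d_w$ under $f$ lies in $D_0$, where $f'$ agrees with $f$. So $d_w$ is also the flip point for $f'$.

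Hence all the closed terms in question keep their values, and the cells are unchanged. So are the cylinders, by \eqref{eq:pull}, and therefore the corridors. The remaining assertions follow from the definition of $Q^+$.
\end{proof}

\begin{lemma}\label{lem:surgery}
For each corridor gap $G$, let $h_G$ be an increasing homeomorphism with the same domain and range as the return map of $G$. Some variant of $f$ has the $h_G$ as its return maps.
\end{lemma}
\begin{proof}
Let $G\subseteq U_w$ lie in the lap $I_i$. By lemma~\ref{lem:corr}(2), $\gamma_G=(f_w|_{\overline G})^{-1}\circ h_G$ is an increasing homeomorphism of $\overline G$. Replace $f_i$ by $f_i\circ\gamma_G$ on $\overline G$, and do this for all corridor gaps at once. No point of $Q^+$ is in a corridor gap, so the result $f'$ is a variant of $f$. By lemma~\ref{lem:corr}(1) nothing has changed on $f^j(U_w)$ for $0<j<|w|$. Since $f'(G)=f(G)$, it follows that $f'_w=f_w\circ\gamma_G=h_G$ on $\overline G$.
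\end{proof}

\section{Decidability}\label{sec:dec}

Call a $k$-map \emph{rational} if the graph of each branch is a polygonal line with finitely many vertices, all rational. For such a map the flip points are rational, and we can compute $D$, $Q$, $Q^+$, the cylinders and the corridors.

\begin{lemma}\label{lem:main}
Let $\theta(\bar t)$ be a reduced sentence, where $\theta$ is an $n$-formula of rank at most $\rho$, the terms $\bar t$ have length at most $m$, and $|w|\le n$ for every constant $d_w$ in them. Let $f$ be a $k$-map. The truth value of $\theta(\bar t)$ in a variant $f'$ of $f$ depends only on the $\rho$-types of the sign words of the corridor gaps under $f'$. If $f$ is rational, it can be computed from $f$ and these types.
\end{lemma}
\begin{proof}
By lemma~\ref{lem:variant}, the terms $\bar t$ denote the same points of $D$ under $f'$ as under $f$. Points of $D$ keep their $n$-colours, since their first $n$ images lie in $Q$. By lemma~\ref{lem:comp}, it is enough to find the $\rho$-type of each gap $G$ of $D$, with the $n$-colouring given by $f'$.

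Let $G\subseteq[e_0\dots e_{5n-1}]$. For $x\in G$ write $x_a=(f')^a(x)$. The cell $e_a$ gives the position of $x_a$ among the $c_i$. It remains to compare $x_a$ with $x_b$ for $a<b\le n$. Call the pair $(a,b)$ \emph{periodic} if $e_{a+r}=e_{b+r}$ whenever $r\geq0$ and $b+r<5n$. If it is not periodic, take the least $r$ with $e_{a+r}\ne e_{b+r}$. Then $x_a$ and $x_b$ follow the same branches for $r$ steps and arrive in different cells. So their order can be read from the word $e_0\dots e_{5n-1}$. If no pair is periodic, then $G$ has a single known colour and we are done.

Suppose some pair is periodic. Then the least period $p$ of $e_n\dots e_{5n-1}$ is at most $n$. The first $p$ letters of this word form a primitive word, so there is $j$ with $n\le j<n+p$ such that $w=e_j\dots e_{j+p-1}$ is a Lyndon word. Since $j+3n\le5n$, the map $x\mapsto x_j$ is a monotone bijection from $G$ onto an interval $H\subseteq U_w$. Since $j<2n$, the endpoints of $H$ lie in $Q$, and by lemma~\ref{lem:variant} they do not depend on the variant.

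\begin{claim}
For $x\in G$, the sign of $x_{j+p}-x_j$ determines the $n$-colour of $x$.
\end{claim}
Let $(a,b)$ be periodic and put $d=b-a$. The word $e_n\dots e_{5n-1}$ has periods $p$ and $d$, so $p$ divides $d$, by the theorem of Fine and Wilf and the minimality of $p$. The points $x_a,x_b$ follow the same known branches for $j-a$ steps, so their order is determined by that of $x_j,x_{j+d}$. The points $x_j,x_{j+p},\dots,x_{j+d}$ all lie in $[w]$, where $(f')^p$ is increasing by lemma~\ref{lem:corr}(2). Hence all their successive differences have the same sign, and this is the sign of $x_{j+d}-x_j$. This proves the claim.

Thus the coloured interval $G$ is obtained from the sign word of $f'_w$ on $H$ by a known recolouring and possibly a reversal. Now $H$ is a finite ordered sum of corridor gaps and points of $Q$. At those points the sign is the same as under $f$, by lemma~\ref{lem:variant}. So lemma~\ref{lem:comp} gives the $\rho$-type of $G$. Every step is effective when $f$ is rational.
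\end{proof}

\begin{theorem}\label{thm:dec}
There is an algorithm which, given $k\geq 1$ and a sentence $\phi$, decides whether $\phi\in\Th(\mathcal M_k)$.
\end{theorem}
\begin{proof}
Apply lemma~\ref{lem:kmap} to $\neg\phi$, and consider each of the $2^k$ choices of directions in turn. By lemma~\ref{lem:qe}, we have to decide whether a reduced sentence $\theta(\bar t)$ holds in some $k$-map with the chosen directions. Choose $n\geq1$, $m\ge5n$ and $\rho$ as in lemma~\ref{lem:main}. By counting closed terms, compute a bound $B$ such that $|Q^+|\le B$ for every $k$-map, and let $L=(k+1)B$. A \emph{grid map} is a rational $k$-map, with the chosen directions, all of whose vertices lie in $\{0,1/L,\dots,1\}^2$. There are finitely many of them.

For each grid map, and each of its corridor gaps $(u,v)\subseteq U_w$, use lemma~\ref{lem:sign} to list the $\rho$-types of sign words of increasing homeomorphisms from $[u,v]$ onto $[f_w(u),f_w(v)]$. For each way of selecting one type from each list, compute a truth value by lemma~\ref{lem:main}. Report that $\theta(\bar t)$ is satisfiable if one of these values is `true'.

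By lemma~\ref{lem:surgery} every selection is realised by a variant of the grid map, so a positive report is correct. Conversely, suppose $\theta(\bar t)$ holds in a $k$-map $f$ with the chosen directions. The set $Q^+\cup\bigcup_if_i(Q^+)$ contains $0$ and $1$ and has at most $L$ elements. Conjugation by an increasing homeomorphism of $[0,1]$ is an isomorphism of $k$-maps, so we may assume that this set lies in $\{0,1/L,\dots,1\}$. Interpolate each branch $f_i$ linearly between the points of $Q^+\cap I_i$. This gives a grid map which is a variant of $f$. By lemma~\ref{lem:variant}, $f$ is a variant of this grid map, and the types of its sign words form one of the selections. That selection yields `true'.
\end{proof}

The theorem applies equally to any subfamily of $\mathcal M_k$ defined by a sentence, and its proof decides the theory of $k$-maps on the closed interval. Continuity, injectivity, surjectivity, and the number and directions of the pieces are all first-order properties. So we obtain the decidability of the theories of unimodal maps, of continuous maps with a given number of strictly monotone laps, of topological Lorenz maps, and of generalised interval exchanges with a given number of intervals.

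\section{Undecidability}\label{sec:undec}

\subsection{Machines}
A \emph{two-counter machine} $\M$ has states $0,\dots,s$, where $s\geq1$. It starts in state $0$ with both counters zero, and halts on reaching state $s$. Each state $j<s$ has an instruction acting on a counter $i\in\{1,2\}$. An \emph{increment} adds one to counter $i$ and moves to a state $j'$. A \emph{test} moves to a state $j'$ if counter $i$ is zero, and otherwise subtracts one and moves to a state $j''$. The halting problem for these machines is complete for the recursively enumerable sets \cite{Min67}.

\begin{definition}
A \emph{run structure} for $\M$ is a set with an element $o$, a partial function $r\mapsto r^+$, unary relations $S_0,\dots,S_s$ and binary relations $A_1,A_2$, satisfying the following.
\begin{itemize}
\item[(R1)] $S_0(o)$, $A_1(o,o)$ and $A_2(o,o)$.
\item[(R2)] If $S_j(r)$ and $j<s$ then $r^+$ is defined.
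\item[(R3)] Suppose $S_j(r)$, $j<s$, $r^+$ is defined, and the instruction of $j$ acts on counter $i$. Then for every $u$:
\begin{itemize}
\item if $A_{3-i}(r,u)$ then $A_{3-i}(r^+,u)$;
\item for an increment, if $u^+$ is defined and $A_i(r,u)$, then $S_{j'}(r^+)$ and $A_i(r^+,u^+)$;
\item for a test, if $A_i(r,o)$ then $S_{j'}(r^+)$ and $A_i(r^+,o)$;
\item for a test, if $u^+$ is defined and $A_i(r,u^+)$, then $S_{j''}(r^+)$ and $A_i(r^+,u)$.
\end{itemize}
\end{itemize}
\end{definition}

If $\M$ halts at time $T$, it has a \emph{standard} run structure on $\{0,\dots,T\}$. Here $o=0$, and $t^+=t+1$ for $t<T$, while $T^+$ is undefined. The relation $S_j(t)$ says that the state at time $t$ is $j$, and $A_i(t,u)$ says that counter $i$ then has value $u$.

\begin{lemma}\label{lem:run}
If $\M$ does not halt then, in any run structure for $\M$, the sequence $o_0=o$, $o_{t+1}=o_t^+$ is defined for all $t$.
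\end{lemma}
\begin{proof}
Let $(j,m_1,m_2)$ be the configuration at time $t$, so $m_1,m_2\le t$. We show by induction that $o_t$ is defined and that $S_j(o_t)$, $A_1(o_t,o_{m_1})$ and $A_2(o_t,o_{m_2})$ hold. The base case is (R1). For the step, (R2) shows that $o_{t+1}$ is defined, and (R3) gives the rest.
\end{proof}

\subsection{The level $\Pi_2$}
We want to store a computation along an orbit and check it by a universal formula. The difficulty is that a continuous function which oscillates enough to store the computation has many other orbits, and the formula must hold of those too. We therefore follow a \emph{pair} of points whose order is reversed by $f$. If $f$ is close to a translation on some interval, the reversed pairs in that interval can be confined to prescribed places.

\begin{lemma}\label{lem:pi2}
From $\M$ we can compute a sentence $\sigma_\M$, with prefix $\exists^4\forall^4$, which holds for some polynomial if $\M$ halts, and for no continuous function otherwise.
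\end{lemma}
\begin{proof}
Let $K=s+7$. Given points $a,b$, a \emph{record} is a pair $r=(x,y)$ with $a\le x<y\le b$ and $f(y)<f(x)$. Write $r[j]$ for $f^j(x)$. For records $r,u$ define
\[S_j(r)\iff b<r[6+j],\qquad A_i(r,u)\iff u[1]<r[2+i]<u[2].\]
Let $r^+$ be $(f^K(x),f^K(y))$ provided that this pair is a record, that $x<f^K(x)$, and that one of $r[5],r[K+5]$ is less than $a$ and the other greater than $b$. Otherwise $r^+$ is undefined. All these conditions are quantifier-free. The sentence $\sigma_\M$ says that there are $a,b$ and a record $o$ with which the records form a run structure. Since (R1)--(R3) quantify universally over two records, it has the stated prefix.

Suppose a continuous $f$ satisfies $\sigma_\M$ but $\M$ does not halt. By lemma~\ref{lem:run} we get records $o_t=(x_t,y_t)$ for all $t$. The $x_t$ increase and lie in $[a,b]$, so they converge, and hence so do the $f^5(x_t)$. But these are alternately below $a$ and above $b$, and $a<b$. This is a contradiction.

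Now suppose $\M$ halts at time $T$. Let $a=0$ and $b=T+2$. Choose distinct reals $z_{t,j}$, for $t\le T$ and $j<K$, as follows.
\begin{itemize}
\item $z_{t,0}=t+1$, \ $z_{t,1}=b+t+1$ and $z_{t,2}=b+t+\frac32$.
\item $z_{u,1}<z_{t,2+i}<z_{u,2}$, where $u$ is the value of counter $i$ at time $t$.
\item $z_{t,5}>b$ if $t$ is even, and $z_{t,5}<a$ if $t$ is odd.
\item $z_{t,6+j}>b$ if the state at time $t$ is $j$, and $z_{t,6+j}<a$ otherwise.
\end{itemize}
Take $\delta>0$ so that the closed intervals of radius $4\delta$ about $a$, $b$ and these points are pairwise disjoint. For $1\le j<K$ let $N_{t,j}$ be this interval about $z_{t,j}$.

By adding a small, steep wiggle to $x+b$ near each $z_{t,0}$, we obtain a continuously differentiable $f$ on $[a,b]$, and a non-degenerate closed interval $N_{t,0}$ about each $z_{t,0}$, such that
\begin{enumerate}
\item $|f(x)-x-b|<\delta$ on $[a,b]$;
\item the derivative of $f$ is negative on each $N_{t,0}$, and positive at every point of $[a,b]$ whose distance from all the $z_{t,0}$ is at least $\delta$.
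\end{enumerate}
Put $N_{t,K}=N_{t+1,0}$ for $t<T$, and $N_{T,K}=[-2,-1]$. The intervals $N_{t,j}$ with $1\le j<K$ are disjoint from each other and from $[a,b]$. So we can extend $f$ to a continuously differentiable function on $\R$ such that
\begin{enumerate}\setcounter{enumi}{2}
\item for $1\le j<K$, $f$ maps $N_{t,j}$ into the interior of $N_{t,j+1}$, with negative derivative if $j=1$ and positive derivative if $j>1$.
\end{enumerate}
Conditions (1)--(3) are strict inequalities on $f$ and its derivative over compact sets. By the Weierstrass approximation theorem, applied to the derivative, some polynomial satisfies them. Let $f$ be such a polynomial.

Let $r=(x,y)$ be any record. By (1), $y-x<2\delta$. The derivative is negative somewhere in $[x,y]$, so by (2) both $x$ and $y$ are within $3\delta$ of $z_{t,0}$ for a unique $t$. Call $t$ the \emph{index} of $r$. By (1), $f(x),f(y)\in N_{t,1}$. By (3), $f^j(x),f^j(y)\in N_{t,j}$ for $1\le j\le K$. The first two applications of $f$ reverse the order of the pair and the rest preserve it, so $f^K(x)<f^K(y)$.

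If $t<T$, it follows that $r^+$ is defined and has index $t+1$. If $t=T$ then $r^+$ is undefined. By the choice of the $z_{t,j}$, the relations $S_j$ and $A_i$ hold of records exactly when they hold of their indices in the standard run structure. Let $o$ be any increasing pair from $N_{0,0}$, which is a record of index $0$. Since (R1)--(R3) do not mention equality, they pass from the standard run structure to the records. So $f$ satisfies $\sigma_\M$.
\end{proof}

\subsection{The separated level $\Sigma_2$}
A separated sentence cannot iterate $f$, so this time we store the computation in the heights of successive maxima. We use a theorem of Davis \cite{Dav57}, see also \cite{MTr00}: if the successive differences of a real sequence $v_1,\dots,v_r$, with $r\geq2$, are non-zero and alternate in sign, then some real polynomial of degree $r+1$ has critical points $x_1<\dots<x_r$ with values $v_1,\dots,v_r$.

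\begin{lemma}\label{lem:sigma2}
From $\M$ we can compute a separated $\Pi_2$ sentence $\tau_\M$ which holds for some polynomial if $\M$ halts, and for no continuous function otherwise.
\end{lemma}
\begin{proof}
The sentence will be a finite conjunction of sentences $\forall\bar x(\alpha\to\beta)$, with $\alpha$ separated $\Sigma_2$ and $\beta$ separated $\Sigma_1$. Such a conjunction has a separated $\Pi_2$ prenex form.

A point $x$ is a \emph{local minimum} if $\exists uv\,\forall z\,(u<x<v\wedge(u<z<v\to f(x)\le f(z)))$, which is a $\Sigma_2$ condition. A \emph{dip} is a triple $u<z<v$ with $f(z)<f(u)$ and $f(z)<f(v)$. If $f$ is continuous, a dip yields a local minimum strictly between $u$ and $v$, with value at most $f(z)$. Dips are \emph{successive} if each lies wholly to the left of the next. Let $K=s+5$. The first four conjuncts are these.
\begin{itemize}
\item[(B1)] Among any three local minima, two have the same value.
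\item[(B2)] If $x<y$ are local minima with the same value, there is a dip in $[x,y]$.
\item[(B3)] If $x$ is a local minimum, there are $y<x<y'$ with $f(y),f(y')<f(x)$.
\item[(B4)] There are $K+1$ successive dips.
\end{itemize}

\begin{claim}
A continuous function satisfying (B1)--(B4) has finitely many local minima, and at least $K+1$ of them.
\end{claim}
The lower bound comes from (B4). By (B1) some local minimum $x$ has the least value among all local minima. Take $y<x<y'$ as in (B3). A local minimum $x'<y$ would give a dip $(x',y,x)$, and so a local minimum with value below $f(x)$. The same applies on the right, so all local minima lie in $[y,y']$.

If there are infinitely many, they accumulate at a point $z$. By (B1) and continuity, there is an open interval about $z$ in which all local minima have the value $\lambda=f(z)$. Take two of them, $u<v$. Then $f\ge\lambda$ on $[u,v]$, since a smaller value would give a lower local minimum. By (B2), $f$ is not constant on $[u,v]$. Let $(u',v')$ be a component of $\{t\in[u,v]:f(t)>\lambda\}$. Both $u'$ and $v'$ are local minima with value $\lambda$. By (B2) there is a local minimum in $(u',v')$, and its value exceeds $\lambda$. This contradiction proves the claim.

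For such a function, let $z_0<\dots<z_q$ be the local minima. Each is strict, since otherwise nearby points with the same value would also be local minima. Hence local minima $x<y$ are consecutive exactly when there is no dip in $[x,y]$, and a local minimum $x$ is $z_0$ exactly when there is no dip in $(-\infty,x]$. Both conditions are universal. For $r<q$, let $H_r$ be the maximum of $f$ on $[z_r,z_{r+1}]$.

A \emph{window} of length $\ell$ is a tuple $x_0<y_0<x_1<\dots<y_{\ell-1}<x_\ell$, in which the $x_j$ are consecutive local minima and $f$ attains its maximum over $[x_j,x_{j+1}]$ at $y_j$. Being a window is a separated $\Sigma_2$ condition, and so is being a window that starts at $z_0$. A window of length $\ell$ starting at $z_r$ exists exactly when $r+\ell\le q$, and in any such window $f(y_j)=H_{r+j}$.

Call an index $r$ a \emph{record} if $r+K\le q$ and $H_r=H_0$. Then $o=0$ is a record. Let $r^+=r+K$ if this is a record, and let $r^+$ be undefined otherwise. Put
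\[S_j(r)\iff H_{r+4+j}>H_r,\qquad A_i(r,u)\iff H_{r+1+i}=H_{u+1}.\]
The remaining conjuncts of $\tau_\M$ are these.
\begin{itemize}
\item[(B5)] If $r$ is a record, $j<s$ and $S_j(r)$, there are $K$ successive dips to the right of $z_{r+K}$.
\item[(B6)] If $r$ is a record and $r+K<q$, then $H_{r+K}=H_r$.
\item[(B7)] The records satisfy (R1) and (R3).
\end{itemize}
To write them in the required form, quantify universally over a window of length $K$ starting at $z_0$, and over windows starting at $z_r$ and, where needed, $z_u$. The window at $z_r$ has length $K$ in (B5), $K+1$ in (B6) and $2K$ in (R3). The window at $z_u$ has length $2K$ in the clauses that mention $u^+$, and length $K$ otherwise. Apart from the existence of dips in (B5), everything else is a Boolean combination of comparisons of values.

Suppose a continuous function satisfies $\tau_\M$. Then (B5) and (B6) imply (R2), so the records form a run structure. It is finite and $r^+>r$ whenever $r^+$ is defined, so $\M$ halts by lemma~\ref{lem:run}.

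Conversely, suppose $\M$ halts at time $T$, and let $q=K(T+1)$. For $t\le T$, with configuration $(j_t,m_1,m_2)$ at time $t$, put
\[H_{Kt}=3,\quad H_{Kt+1}=5+t,\quad H_{Kt+1+i}=5+m_i,\quad
H_{Kt+4+j}=\begin{cases}4&\text{if }j=j_t,\\2&\text{otherwise.}\end{cases}\]
Let $\varepsilon_r\in\{0,1\}$ be the parity of $r$. By Davis's theorem there is a polynomial whose critical values, in order, are
\[2,\ \varepsilon_0,\ H_0,\ \varepsilon_1,\ H_1,\ \dots,\ H_{q-1},\ \varepsilon_q,\ 2.\]
It tends to $-\infty$ in both directions, and its $q+1$ local minima have the values $0$ and $1$ alternately. So (B1)--(B4) hold. Its records are $0,K,\dots,TK$, and they form a copy of the standard run structure. So (B5)--(B7) hold too.
\end{proof}

\begin{theorem}\label{thm:undec}
Let $\mathcal P\subseteq\mathcal F\subseteq\mathcal C$. The set of $\Pi_2$ sentences in $\Th(\mathcal F)$ is not recursively enumerable, even if the prefix is restricted to $\forall^4\exists^4$. Nor is the set of separated $\Sigma_2$ sentences in $\Th(\mathcal F)$.
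\end{theorem}
\begin{proof}
By lemmas~\ref{lem:pi2} and \ref{lem:sigma2}, each of $\neg\sigma_\M$ and $\neg\tau_\M$ belongs to $\Th(\mathcal F)$ if and only if $\M$ does not halt.
\end{proof}

\begin{corollary}
Among the classes $\Sigma_n,\Pi_n$ $(n\ge1)$, membership of $\Th(\mathcal C)$ is decidable exactly for $\Sigma_1$ and $\Pi_1$. For separated sentences it is decidable exactly for $\Sigma_1$, $\Pi_1$ and $\Pi_2$.
\end{corollary}
\begin{proof}
The decidable cases are the theorems of Friedman and Seress \cite{FS89} quoted in the introduction. Every other class contains all $\Pi_2$ sentences or all separated $\Sigma_2$ sentences.
\end{proof}

\begin{corollary}
The theory of $\mathcal C\cap\bigcup_k\mathcal M_k$, the continuous functions with finitely many constant or strictly monotone pieces, is $\Pi^0_1$-complete.
\end{corollary}
\begin{proof}
This family contains $\mathcal P$, so hardness follows from the proof of theorem~\ref{thm:undec}. By theorem~\ref{thm:dec} we can enumerate the sentences outside its theory, by searching for a $k$ such that the sentence fails for some continuous member of $\mathcal M_k$.
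\end{proof}

Several questions remain open.
\begin{enumerate}
\item Is membership of $\Th(\mathcal C)$ decidable for the prefix $\forall^*\exists$? This class contains the instances of Sharkovskii's theorem, and lemma~\ref{lem:pi2} does not reach it.
\item What are the exact degrees of the $\Pi_2$ part and the separated $\Sigma_2$ part of $\Th(\mathcal C)$?
\item What is the complexity of $\Th(\mathcal M_k)$ when the number of quantifier alternations is fixed?
\item Is the separated theory of the continuous functions that take each value at most $k$ times decidable? Such functions may have infinitely many monotone pieces.
\end{enumerate}

\end{document}
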